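\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\def\p{\partial}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\bfn{\boldsymbol{n}}
\def\bfl{\boldsymbol{l}}
\def\bfm{\boldsymbol{m}}
\def\bfd{\boldsymbol{d}}
\def\bfU{\boldsymbol{U}}
\def\bfV{\boldsymbol{V}}

\begin{document}

\vspace*{1cm}
\centerline{\Large\bf Open-Closed String Field Theory}
\vspace{.3cm}
\centerline{\Large\bf from Nilpotency Alone}
\vspace{1.2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\bigskip
Maccaferri, Ruffino and Vo\v{s}mera showed that the quantum master equation of oriented open-closed string field theory follows from a relation $(\bfn+\bfU)^2=0$ for a cyclic co-derivation $\bfn$. We turn this sufficient condition into a classification, valid for oriented and unoriented strings. We first prove that, as an operator identity, the relation forces the disk action to be at most quadratic in the open string field. We then replace $\bfU$ by the operator $\bfV$ which splits and merges boundaries, and prove that $(\bfn+\bfV)^2=0$ holds if and only if $\bfn$ comes from an action solving the master equation on any number of D-branes. Neither cyclicity nor open-closed duality is assumed, and the action is recovered by an explicit formula. Nilpotent second order corrections which create at most one string can always be removed by a co-algebra isomorphism. As an application we find the exact condition for the nilpotency of the 1PI co-derivation.

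\tableofcontents

\section{Introduction and summary}\label{sec:1}

The interactions of closed strings with D-branes are described off-shell by Zwiebach's open-closed string field theory (SFT) \cite{Zw}, whose consistency is expressed by the Batalin-Vilkovisky (BV) quantum master equation. On spheres and disks this equation gives the homotopy algebras of \cite{KS,MV}. At all genera it was written as a morphism of $IBL_\infty$ algebras in \cite{MS}, and in terms of fully symmetric products in \cite{MSV}.

The most compact colour-ordered formulation is due to Maccaferri, Ruffino and Vo\v{s}mera \cite{MRV}. They assemble the vertices of the oriented theory into one co-derivation $\bfn$, represent the Poisson bivector by an operator $\bfU$ which inserts a pair of dual basis vectors, and obtain
\begin{equation}\label{old}
(\bfn+\bfU)^2=0\quad\Longrightarrow\quad \tfrac12(S,S)+\Delta S=0 .
\end{equation}
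This was applied to the large $N$ limit in \cite{largeN}, and the co-derivation property of $\bfn$ was examined in detail in \cite{PC}. The implication \eqref{old} goes in one direction only. It also presupposes the action, through the cyclicity and open-closed duality of the products.

A parallel line of work is the non-commutative BV formalism \cite{Bar,Ham,CFL,DJPP}, in which the laplacian cuts and joins cyclic words. Its open-closed versions are studied in \cite{DJM,Ulmer} and its relation to matrix-valued fields in \cite{GGHZ}; for unoriented counterparts see \cite{LP,Braun}. It is standard there that a solution of the master equation defines a nilpotent operator. The purpose of this note is to go in the opposite direction, and to determine which nilpotent operators exist on the open-closed co-algebra. The results are as follows.

First, the hypothesis of \eqref{old} is too strong. Read as an identity between operators on the co-algebra,
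\begin{equation}\label{nogo}
(\bfn+\bfU)^2=0\quad\Longrightarrow\quad\text{the disk action is at most quadratic in }\Psi ,
\end{equation}
where $\Psi$ is the open string field. The three-tachyon coupling of the bosonic string therefore violates it. The evaluation of the master equation in \cite{MRV} is not affected, because there the operators act only on the group-like element.

Second, let $\bfV$ be the transpose of the cut-and-join laplacian; it agrees with $\bfU$ on the group-like element. Let $\bfn$ be \emph{any} co-derivation of degree one which raises the number of strings by at most one and outputs no empty boundary. It need not be cyclic, and it need not be built out of multistring products. Then, for both oriented and unoriented strings,
\begin{equation}\label{main}
(\bfn+\bfV)^2=0\quad\Longleftrightarrow\quad
\begin{array}{l}
\bfn=\bfn_S\text{ for a colour-ordered action $S$ which solves}\\
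\text{the quantum master equation on $N$ D-branes for all $N$.}
\end{array}
\end{equation}
Here $\bfn_S$ is the co-derivation that \cite{MRV} associate with $S$. The action is unique up to a constant and is given by \eqref{recon}. Cyclicity and open-closed duality are thus consequences of nilpotency.

Third, this structure is rigid. If $\bfn$ is allowed to be a co-derivation of order two, with the same restrictions, then
\begin{equation}\label{rigid}
(\bfn+\bfV)^2=0\quad\Longleftrightarrow\quad \bfn+\bfV=\boldsymbol{\varphi}^{-1}(\bfn_S+\bfV)\,\boldsymbol{\varphi},
\end{equation}
with $S$ as in \eqref{main} and $\boldsymbol\varphi$ a co-algebra automorphism equal to the identity plus terms that lower the number of strings. Two actions give structures related by such a $\boldsymbol\varphi$ precisely when they differ by a BV canonical transformation. The equivalences \eqref{main} and \eqref{rigid} are our main result.

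For closed strings alone, statements of this kind belong to the theory of loop homotopy algebras \cite{Markl} and of odd Laplace operators \cite{KV}, and they follow from the Poincar\'e and Darboux lemmas. That route is not available here. The bracket of multi-trace functionals is degenerate, and a general co-derivation does not define a vector field on matrices of any size. Nor does a general second order term come from a non-commutative two-form, as the Darboux theorem of \cite{Kon,Kaj} would require. We use instead the fact that ghost number plus half the number of strings is generated by a quadratic functional. The ideas of obtaining Hamiltonians from a grading and normal forms from the linearization of an Euler vector field are borrowed from \cite{Roy,BLM}.

A word on rigour. The proofs are written for finite-dimensional graded state spaces and formal power series in the fields. The formulas do not depend on the dimension, and in string theory they are understood, as in \cite{MRV}, whenever the sums over intermediate states make sense. The obstruction behind \eqref{nogo} contains no loop and needs no such assumption.

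In section \ref{sec:2} we review the theory on $N$ D-branes. In section \ref{sec:3} we pass to the co-algebra and derive \eqref{nogo}. In section \ref{sec:4} we prove \eqref{main} and \eqref{rigid} and expand the result in topologies. In section \ref{sec:5} we treat the homotopy transfer and the 1PI action, two problems raised in \cite{MRV}. Section \ref{sec:6} contains some open questions.

\section{Open-closed string field theory on $N$ D-branes}\label{sec:2}

The closed and open BV string fields $\Phi=\phi^ac_a$ and $\Psi=\psi^ao_a$ have total degree zero, and $|z|\in\mathbb Z$ denotes the BV degree of a component $z$. The symplectic forms pair components whose degrees add up to $-1$. We can therefore choose Darboux components $(x^i,\xi_i)$ for $\Phi$ and $(y^\alpha,\eta_\alpha)$ for $\Psi$, with $x^i,y^\alpha$ even and
\begin{equation}
|\xi_i|=-1-|x^i|,\qquad |\eta_\alpha|=-1-|y^\alpha| .
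\end{equation}
We call the open components \emph{letters}. On $N$ copies of the D-brane system each letter becomes an $N\times N$ matrix.

In the unoriented theory the closed string space is taken to be already projected. The twist preserves the open symplectic form, so $y^\alpha$ and $\eta_\alpha$ can be given a common twist eigenvalue $\epsilon_\alpha=\pm1$, and the matrices obey $z^T=\epsilon_zz$. For a word $u$ we write $\bar u$ for its transpose. This is the reversed word, multiplied by the Koszul sign and by the eigenvalues of its letters.

\subsection{Colour-ordered functionals}

To treat all $N$ at once we introduce formal traces of words, subject only to
\begin{equation}
\tr(uv)=(-1)^{|u||v|}\tr(vu)
\end{equation}
and, in the unoriented theory, to $\tr u=\tr\bar u$. The empty trace $\nu\coloneqq\tr1$ stands for a boundary without insertions. Our scalars are $R=\mathbb C[\nu]((\kappa))$, where $\kappa$ is the string coupling. The \emph{length} of a monomial is its total number of closed components and letters. We denote by $\F$ the free graded commutative $R$-algebra on the closed components and the non-empty traces, completed in each degree with respect to the length.

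The homomorphism $\ev_N$ substitutes $N\times N$ matrices for the letters and sets $\nu=N$. These maps together lose no information:
\begin{equation}\label{sep}
\ev_NF=0\ \text{ for all }N\quad\Longrightarrow\quad F=0 .
\end{equation}
This is classical invariant theory \cite{Procesi,LP}; appendix \ref{app} gives a direct proof.

By an \emph{action} we mean an element $S\in\F$ of degree zero without constant term. The vertices of open-closed SFT give one, by enclosing the letters on each boundary in a trace. It has the topological expansion
\begin{equation}\label{top}
S=\sum_{\gamma,b\geq0}\kappa^{\gamma+b-2}\,S_{\gamma,b},
\end{equation}
where $S_{\gamma,b}$ contains $b$ traces, empty ones included, and $\gamma$ is twice the genus plus the number of crosscaps. The action on $N$ D-branes is $\ev_NS$ \cite{largeN}, and the action of \cite{MRV} is $\ev_1S$.

\subsection{The BV laplacian}

On $N$ D-branes the laplacian is
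\begin{equation}
\Delta_N=\kappa^2\Delta_{\rm c}+\kappa\sum_{\alpha,r,s}\frac{\p}{\p (y^\alpha)_{rs}}\frac{\p}{\p(\eta_\alpha)_{sr}},
\qquad \Delta_{\rm c}=\sum_i\frac{\p}{\p x^i}\frac{\p}{\p\xi_i}.
\end{equation}
Its open part contracts a conjugate pair $\eta_{rs}\,y_{r's'}$ into $\delta_{rs'}\delta_{sr'}$ for oriented strings and into $\frac12(\delta_{rs'}\delta_{sr'}+\epsilon\,\delta_{rr'}\delta_{ss'})$ for unoriented ones. On a product of traces we sum over all occurrences of a conjugate pair. For each of them we move $\eta$ to the far left and contract the indices, which gives
\begin{equation}\label{rules}
\begin{array}{lcll}
&&\text{oriented}&\text{unoriented}\\[3pt]
\tr(\eta\,u\,y\,v)&\mapsto&\tr u\,\tr v\qquad&\frac12\tr u\,\tr v+\frac\epsilon2\tr(u\bar v),\\[3pt]
\tr(\eta\,u)\tr(y\,v)&\mapsto&\tr(uv)&\frac12\tr(uv)+\frac\epsilon2\tr(u\bar v).
\end{array}
\end{equation}
There are no further signs because $y$ is even. By \eqref{sep} these rules give a well-defined operator on $\F$,
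\begin{equation}\label{Delta}
\Delta=\kappa^2\Delta_{\rm c}+\kappa\big(\Delta^{(1)}+\Delta^{(\times)}+\Delta^{(2)}\big),\qquad \ev_N\Delta=\Delta_N\ev_N .
\end{equation}
Here $\Delta^{(1)}$ collects the terms $\tr u\tr v$ and $\Delta^{(2)}$ the second line of \eqref{rules}. The remaining term $\Delta^{(\times)}$ is absent for oriented strings. The operator $\Delta$ has degree one and lowers the length by two.

Because of \eqref{sep} and \eqref{Delta}, the usual BV identities hold in $\F$. In particular $\Delta^2=0$ and $\Delta$ has order two. We write $[\cdot,\cdot]$ for the graded commutator, in which a functional stands for the operator of multiplication by it. The BV bracket is
\begin{equation}\label{bracket}
(F,\cdot)\coloneqq(-1)^{|F|}\big([\Delta,F]-\Delta F\big)=\kappa^2(F,\cdot)_{\rm c}+\kappa(F,\cdot)_{\rm o},
\end{equation}
and it obeys $(F,G)=-(-1)^{(|F|+1)(|G|+1)}(G,F)$. For an action $S$ we set
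\begin{equation}
D_S\coloneqq\Delta+(S,\cdot),\qquad \M(S)\coloneqq\Delta S+\tfrac12(S,S).
\end{equation}
Then $D_S$ is a derivation of the bracket, and
\begin{equation}\label{conj}
e^{-S}\,\Delta\, e^{S}=D_S+\M(S),\qquad D_S^2=(\M(S),\cdot).
\end{equation}
The exponentials converge because $S$ has no constant term.

By \eqref{sep}, $\M(S)=0$ says exactly that the quantum master equation holds for every $N$. This is the situation in open-closed SFT, whose geometric vertices do not depend on the number of D-branes.

\section{Poisson bivectors on the open-closed co-algebra}\label{sec:3}

\subsection{From functionals to co-derivations}

The co-algebra of \cite{MRV} is $\mathcal{SH}_{\rm c}\otimes'\mathcal{SCH}_{\rm o}$. Its elements are symmetric products of closed strings and of boundaries, each boundary carrying a possibly empty cyclic product $\Psi_1\odot\cdots\odot\Psi_p$. For unoriented strings we keep only the reflection-invariant cyclic products. The co-product distributes closed strings and entire boundaries between two factors.

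The dual algebra is $\F$, a trace being paired with a boundary. Pairing with the group-like element $\mathcal G$ of \cite{MRV} gives $\langle F,\mathcal G\rangle=\ev_1F$. Co-derivations of order at most $k$ are the transposes of differential operators of order at most $k$ which annihilate $1$. An operator is nilpotent if and only if its transpose is, so we will do all computations in $\F$.

We call an operator $X$ on $\F$ \emph{admissible} if it is $R$-linear, has degree one, annihilates $1$ and has the form
\begin{equation}
X=\sum_{\ell\geq-1}X_\ell ,
\end{equation}
where $X_\ell$ changes the length by $\ell$. This is the precise form of the restrictions imposed on $\bfn$ in \eqref{main} and \eqref{rigid}.

The derivation $(S,\cdot)$ is admissible. Its closed part replaces a closed component by the derivative of $S$ with respect to the conjugate one. The transpose absorbs closed strings and whole boundaries and returns a closed string: this is $\bfl$ of \cite{MRV}. The open part replaces a letter by an opened trace of $S$, multiplied by the rest of the vertex. Its transpose absorbs in addition a run of consecutive open strings and leaves one open string in their place: this is $\bfm$. Up to a conventional overall sign,
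\begin{equation}
\bfn_S=\bfl+\bfm=(S,\cdot)^T .
\end{equation}

The open part of $\bfU$ is a product of two 0-product co-derivations, each inserting a basis vector in every gap of every boundary. The transpose of such an insertion is the derivation $\p_z$ which deletes the letter $z$, that is, replaces it by the unit matrix. Hence
\begin{equation}
\bfU=\big(\kappa^2\Delta_{\rm c}+\kappa\,\Box\big)^T,\qquad \Box\coloneqq\sum_\alpha\p_{y^\alpha}\p_{\eta_\alpha}.
\end{equation}
The rules for $\Box$ are $\tr(\eta uyv)\mapsto\tr(uv)$ and $\tr(\eta u)\tr(yv)\mapsto\tr u\tr v$. They are the oriented rules \eqref{rules} with the two outputs exchanged. We define instead
\begin{equation}
\bfV\coloneqq\Delta^T=\kappa^2\bfU_{\rm c}+\kappa\big(\bfV^{(1)}+\bfV^{(\times)}+\bfV^{(2)}\big).
\end{equation}
If $A$ and $B$ are runs of open strings, then schematically
\begin{align}
\bfV^{(1)}:&\quad (A)\wedge'(B)\ \mapsto\ (o_a\odot A\odot o^a\odot B),\\
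\bfV^{(2)}:&\quad (A\odot B)\ \mapsto\ (o_a\odot A)\wedge'(o^a\odot B),
\end{align}
where $\wedge'$ separates boundaries and $o^a$ is the dual basis. Signs, multiplicities and twisted terms are fixed by transposing \eqref{rules}.

For $N=1$ the two oriented sets of rules coincide. It follows that $\bfU\mathcal G=\bfV\mathcal G$ and $(\bfn_S+\bfU)^2\mathcal G=(\bfn_S+\bfV)^2\mathcal G$, so the difference cannot be seen on the group-like element.

\subsection{The obstruction to $(\bfn+\bfU)^2=0$}

Away from $\mathcal G$ the difference matters. As an example take $S=\frac1{3\kappa}\tr y^3$, which solves the master equation for all $N$. The derivation $X=(S,\cdot)$ sends $\eta$ to $y^2$. For $F=\tr\eta\,\tr(y\eta)$ we have $XF=\tr y^2\tr(y\eta)-\tr\eta\tr y^3$, and therefore
\begin{align}
X\Box F&=0, & \Box XF&=2\big((\tr y)^2-\nu\tr y^2\big),\\
X\Delta F&=\kappa(1-\nu^2)\tr y^2, & \Delta XF&=\kappa(\nu^2-1)\tr y^2 .
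\end{align}
The two terms cancel for $\Delta$, while for $\Box$ they cancel only after applying $\ev_1$.

Now take any oriented action of the form \eqref{top} and suppose that $(\bfn_S+\bfU)^2=0$. Expand $(S,\cdot)=X^{(0)}+\kappa X^{(1)}+\cdots$, where
\begin{equation}
X^{(0)}=(S_{0,0},\cdot)_{\rm c}+Y,\qquad Y\coloneqq(B,\cdot)_{\rm o},
\end{equation}
and $B\coloneqq S_{0,1}$ is the disk action. At order $\kappa$ nilpotency gives $[X^{(0)},\Box]=-[X^{(0)},X^{(1)}]$. The sphere term involves no letters and drops out of the left hand side. Thus $[Y,\Box]$ is a derivation, and its commutator with any functional $g$ is a multiplication operator.

Fix a letter $z$ and let $g$ be the trace of its conjugate. Then $[\Box,g]=\nu\p_z$ and $(g,\cdot)_{\rm o}=\pm\p_z$, so the Jacobi identity gives
\begin{equation}
[[Y,\Box],g]=[Y,[\Box,g]]+[\Box,Yg]=\pm\nu\,(\p_zB,\cdot)_{\rm o}\pm[\Box,\p_zB].
\end{equation}
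The signs will play no role. The first order part of this operator has to vanish, so for every $f\in\F$
\begin{equation}\label{obstr}
\nu\,(\p_zB,f)_{\rm o}=\sum_\alpha\big(\pm\p_{y^\alpha}\p_zB\;\p_{\eta_\alpha}f\pm\p_{\eta_\alpha}\p_zB\;\p_{y^\alpha}f\big).
\end{equation}
Let $f$ be a trace of two letters. Counting letters, \eqref{obstr} holds separately for the part $B_p$ of $B$ with $p$ letters. For $p\geq3$ every term on the left contains one non-empty trace and every term on the right contains two. Both sides must therefore vanish.

The choice $f=\tr(y^\beta y^\beta)$ gives $\p_{\eta_\beta}\p_zB_p\,\tr y^\beta=0$. Since $\tr y^\beta$ is an even generator of $\F$, we get $\p_{\eta_\beta}\p_zB_p=0$. The choice $f=\tr(y^\beta\eta_\beta)$, with no sum, then gives $\p_{y^\beta}\p_zB_p=0$. Under $\ev_1$ the $\p_z$ become ordinary derivatives. So $\ev_1B_p$ is homogeneous of degree $p$ in $\Psi$ and has vanishing second derivatives, which means that
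\begin{equation}
\ev_1B_p=0\qquad\text{for all }p\geq3 .
\end{equation}
This is \eqref{nogo}. It holds for any number of closed string insertions, and whatever Chan-Paton factors are already included in $\mathcal H_{\rm o}$.

\section{BV quantum master equation from nilpotency}\label{sec:4}

From now on the strings may be oriented or unoriented.

\subsection{A Hamiltonian grading}

Let $E$ be the derivation of $\F$ which measures the degree plus half the length. If an operator $A$ has degree $r$ and changes the length by $\ell$, then
\begin{equation}\label{weight}
[E,A]=\Big(r+\frac\ell2\Big)A .
\end{equation}
A component $z$ has weight $|z|+\frac12$, so conjugate components have opposite weights. This allows us to generate $E$ with the functional
\begin{equation}\label{K}
K\coloneqq\frac1{\kappa^2}\sum_i\Big(|x^i|+\frac12\Big)x^i\xi_i+\frac1\kappa\sum_\alpha\Big(|y^\alpha|+\frac12\Big)\tr(y^\alpha\eta_\alpha),
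\end{equation}
which has degree $-1$ and length two. Indeed, for a single Darboux pair,
\begin{equation}
[\p_x\p_\xi,\,x\xi]=1+x\p_x-\xi\p_\xi .
\end{equation}
Summing over the Darboux pairs of the theory on $N$ D-branes and using \eqref{sep} we find
\begin{equation}\label{DK}
[\Delta,K]=E+\Delta K,\qquad (F,K)=EF\quad\text{for all }F\in\F .
\end{equation}
The second equation follows from the first by \eqref{bracket}. The constant $\Delta K$ lies in $\mathbb C[\nu]$ and its value will not be needed.

\subsection{Reconstruction of the action}

Let $X$ be admissible and of order at most two, and suppose that $D\coloneqq\Delta+X$ is nilpotent. We consider
\begin{equation}
L\coloneqq[D,K],\qquad [D,L]=[D^2,K]=0 .
\end{equation}
The operator $L$ has degree zero and order at most one. By \eqref{DK} it has the form
\begin{equation}\label{L}
L=E+\Delta K+Z+XK,
\end{equation}
where $XK$ acts by multiplication and $Z$ is a derivation. Since $X$ is admissible and $K$ has length two, both $Z$ and $XK$ raise the length by at least one. We will remove them in turn by conjugation.

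We start with $Z$. If its lowest term $Z_\ell$ raises the length by $\ell\geq1$, set $A_\ell=-\frac2\ell Z_\ell$. By \eqref{weight} we have $[E,A_\ell]=-Z_\ell$, so that
\begin{equation}
e^{-A_\ell}(E+Z)\,e^{A_\ell}=E+Z',
\end{equation}
where $Z'$ is a derivation of degree zero which raises the length by at least $\ell+1$. We repeat this step. The product $\varphi=e^{A_1}e^{A_2}\cdots$ converges, since only finitely many factors act non-trivially modulo any given length. It is an automorphism of the $R$-algebra $\F$, and
\begin{equation}
\varphi^{-1}L\,\varphi=E+\Delta K+f,\qquad f\coloneqq\varphi^{-1}(XK).
\end{equation}

The functional $f$ has degree zero and no constant term. Calling $f_\ell$ its part of length $\ell$, we define the action
\begin{equation}\label{Sdef}
S\coloneqq\sum_{\ell\geq1}\frac2\ell\,f_\ell .
\end{equation}
It obeys $ES=f$, and therefore
\begin{equation}
\varphi^{-1}L\,\varphi=e^{-S}\,(E+\Delta K)\,e^{S}.
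\end{equation}

Since $D$ commutes with $L$, the operator $D'\coloneqq e^{S}\varphi^{-1}D\,\varphi\,e^{-S}$ commutes with $E$. It has degree one, so by \eqref{weight} its components satisfy
\begin{equation}
\Big(1+\frac\ell2\Big)D'_\ell=0 .
\end{equation}
Only the component $\ell=-2$ survives. Both $\varphi$ and $e^S$ are the identity plus terms which raise the length, so this lowest component is the same as that of $D$, namely $\Delta$. Thus $D'=\Delta$, and \eqref{conj} gives
\begin{equation}
\varphi^{-1}D\,\varphi=e^{-S}\Delta\,e^S=D_S+\M(S).
\end{equation}
The left hand side annihilates $1$, and so does $D_S$. We conclude that
\begin{equation}\label{normal}
\M(S)=0,\qquad D=\varphi\,D_S\,\varphi^{-1}.
\end{equation}
Conversely, every operator of the form \eqref{normal} is nilpotent by \eqref{conj}. Transposing, we have proved \eqref{rigid}.

Suppose now that $X=\bfn^T$ is a derivation. Then $[X,K]$ is just multiplication by $XK$, so $Z=0$ in \eqref{L} and $\varphi$ is the identity. Equation \eqref{normal} becomes $X=(S,\cdot)$ with $\M(S)=0$, and \eqref{Sdef} reads
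\begin{equation}\label{recon}
S=\sum_{\ell\geq1}\frac2\ell\,\big(\bfn^TK\big)_\ell .
\end{equation}
No other action gives the same $X$, because $X=(S,\cdot)$ implies $XK=ES$ by \eqref{DK}. Together with \eqref{sep} this proves \eqref{main}.

The Taylor coefficients of \eqref{recon} are symmetric in the closed strings, cyclic on each boundary and symmetric in the boundaries. The products defined from them as in \cite{MRV} are therefore cyclic, independent of the choice of special boundary and related by open-closed duality, and their co-derivation is $\bfn$. None of this was assumed.

The restriction on the number of created strings cannot be dropped. In the oriented theory, sorting $\Delta^2=0$ by the number of traces gives $(\Delta^{(1)})^2=[\Delta,\Delta^{(1)}]=0$. The derivation $X=\Delta^{(1)}$ thus makes $\Delta+X$ nilpotent. It lowers the length by two, so it is not of the form $(S,\cdot)$.

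\subsection{Field redefinitions}

It remains to decide when two actions give isomorphic structures. Suppose that $D_{S'}=\varphi D_S\varphi^{-1}$, where $\varphi$ is an $R$-algebra automorphism of degree zero and $\varphi-1$ raises the length. The bracket measures the failure of the Leibniz rule for both $D_S$ and $D_{S'}$, so $\varphi$ preserves it. Then $A=\log\varphi=\sum_{\ell\geq1}A_\ell$ is a derivation of the bracket. Applying it to $(F,K)=EF$ and using \eqref{weight} gives $\frac\ell2A_\ell F=(A_\ell K,F)$, that is
\begin{equation}
A=(\Lambda,\cdot),\qquad \Lambda\coloneqq\sum_{\ell\geq1}\frac2\ell\,A_\ell K .
\end{equation}
The generator $\Lambda$ has degree $-1$ and length at least three.

For any such $\Lambda$, let $S_t$ solve
\begin{equation}\label{flow}
\dot S_t=-D_{S_t}\Lambda=(\Lambda,S_t)-\Delta\Lambda,\qquad S_{t=0}=S .
\end{equation}
This is the BV canonical transformation generated by $\Lambda$, the last term being its Jacobian. Since $D_{S_t}$ is a derivation of the bracket,
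\begin{equation}
\p_tD_{S_t}=-(D_{S_t}\Lambda,\cdot)=[A,D_{S_t}],
\end{equation}
and hence $D_{S_t}=e^{tA}D_Se^{-tA}$. Every flow \eqref{flow} therefore gives an isomorphism. Conversely, the uniqueness of the action shows that the $S'$ we started from is
\begin{equation}
S'=e^AS-\frac{e^A-1}{A}\,\Delta\Lambda .
\end{equation}
In total, \emph{the nilpotent operators in \eqref{rigid}, up to the automorphisms $\boldsymbol\varphi$, are in one-to-one correspondence with the solutions of $\M(S)=0$, up to the canonical transformations \eqref{flow}.}

\subsection{Expansion in topologies}

Let us grade operators by the power of $\kappa$ minus the change in the number of traces. The bracket with $\kappa^{\gamma+b-2}S_{\gamma,b}$ has grade $\gamma$. The terms $\kappa\Delta^{(1)}$ and $\kappa\Delta^{(\times)}$ have grades $0$ and $1$, while $\kappa\Delta^{(2)}$ and $\kappa^2\Delta_{\rm c}$ have grade $2$. Both terms of $K$ have grade $-2$. By \eqref{recon}, the action has the expansion \eqref{top} precisely when $\bfn$ has no component of negative grade.

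In that case $(\bfn+\bfV)^2=0$ splits according to the power of $\kappa$ and the grade $\gamma$. As in \cite{MRV} we label oriented co-derivations by genus and boundaries, and we set $\bfd\coloneqq\bfl^{(0,0)}+\bfm^{(0,1)}$.
\begin{itemize}
\item $O(\kappa^0)$: the $L_\infty$ relations and those of \cite{KS},
\begin{equation}
\bfd^2=0 .
\end{equation}
\item $O(\kappa)$: three separate relations, the second for unoriented strings only,
\begin{align}
\gamma=0:&\qquad[\bfd,\ \bfl^{(0,1)}+\bfm^{(0,2)}+\bfV^{(1)}]=0,\\
\gamma=1:&\qquad[\bfd,\ \bfl^{\,\mathbb{RP}^2}+\bfm^{\text{M\"obius}}+\bfV^{(\times)}]=0,\\
\gamma=2:&\qquad[\bfd,\ \bfV^{(2)}]=0 .
\end{align}
\item $\gamma=0$, all orders in $\kappa$: with $\bfn_{\rm pl}$ the genus zero part of $\bfn$,
\begin{equation}\label{planar}
\big(\bfn_{\rm pl}+\kappa\bfV^{(1)}\big)^2=0 .
\end{equation}
\end{itemize}
These are operator identities, with no projector in front and no restriction on the inputs. Since $\Delta^{(1)}$ acts on one trace at a time, $\bfV^{(1)}$ is an ordinary co-derivation. So \eqref{planar}, the counterpart of the planar relation of \cite{largeN}, defines a weak $L_\infty$ algebra on $\mathcal H_{\rm c}\oplus\mathcal{CH}_{\rm o}$.

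\section{Effective actions}\label{sec:5}

Let $S=S_2+I$ be a solution of $\M(S)=0$ of the form \eqref{top}, with $S_2$ the two kinetic terms. We assume that the background is classical: the sphere part of $I$ and its purely open disk part are at least cubic. The derivation $q\coloneqq(S_2,\cdot)$ is induced by the BRST charge $Q$.

Choose a projector $P$ and a propagator $h$ with
\begin{equation}
[Q,h]=1-P,\qquad h^2=hP=Ph=0 .
\end{equation}
They are taken to be BPZ even, to preserve the open and closed sectors and to commute with the twist. Let $\Delta_P$ and $\Delta_h$ be the operators which contract two fields through $P$ and through $h$, treating the colour indices as in \eqref{rules}. We write $(\cdot,\cdot)_P$ for the bracket of $\Delta_P$. The sign of $\Delta_h$ is chosen so that the first relation above reads $[\Delta_h,q]=\Delta_P-\Delta$. Since $\Delta_h$ commutes with $\Delta$ and $\Delta_P$,
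\begin{equation}\label{inter}
(q+\Delta_P)\,e^{\Delta_h}=e^{\Delta_h}(q+\Delta).
\end{equation}

We define $W$ and $\langle F\rangle$ as the sums of connected Feynman graphs generated by
\begin{equation}
e^W=e^{\Delta_h}e^I,\qquad \langle F\rangle=e^{-W}e^{\Delta_h}\big(e^IF\big).
\end{equation}
Here the powers of $\kappa$ in $F$ are bounded below. To see that these sums make sense, let $s$ be the power of $\kappa$ plus the number of closed strings plus half the number of open ones. Propagators preserve $s$, and there are finitely many vertices for each value of $s$. All of them have $s\geq\frac12$, except for the closed string tadpoles on the disk and on $\mathbb{RP}^2$, which have $s=0$ and a single leg. Hence finitely many connected graphs contribute at each $s$.

Applying \eqref{inter} to $e^IF$ we obtain
\begin{equation}\label{ward}
\big(q+\Delta_P+(W,\cdot)_P+\M_P\big)\langle F\rangle=\big\langle\big(D_S+\M(S)\big)F\big\rangle,
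\end{equation}
where $\M_P\coloneqq qW+\Delta_PW+\frac12(W,W)_P$. This holds order by order in the number of vertices, whether or not $\M(S)$ vanishes. In our case, setting $F=1$ gives $\M_P=0$.

We will also need a filtration, in which letters, closed components and $\kappa$ count as $1$, $2$ and $3$. A vertex with Euler number $\chi$, $k$ closed and $p$ open strings shifts it by $2-3\chi+2k+p$ through the closed bracket, where $k\geq1$. It shifts it by $1-3\chi+2k+p$ through the open bracket, where $p\geq1$. Both numbers are positive for the vertices of $I$. The same is true for $\Delta$, so $\delta\coloneqq D_S-q$ strictly raises the filtration.

\subsection{Homotopy transfer}

The perturbation lemma requires nilpotency as an operator identity, so by \eqref{nogo} it cannot be applied to $\bfn+\bfU$ on the full co-algebra. It can be applied to $\bfn+\bfV$. To identify the outcome we adapt the treatment of the commutative case in \cite{DJP}.

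We work with functionals without negative powers of $\kappa$. Let $\rho$ restrict them to the image of $P$ and let $\iota$ be the pull-back along $P$. The map $h$ induces a derivation $h^*$, whose sign we fix so that $[q,h^*]$ counts the fields in the kernel of $P$. Let $H$ be $h^*$ divided by this number, and zero where the number vanishes. Then $[q,H]=1-\iota\rho$ and $H^2=H\iota=\rho H=0$. For such data, and for a perturbation $\delta$ which raises a complete filtration and obeys $(q+\delta)^2=0$, the perturbation lemma \cite{Crainic} states that
\begin{equation}\label{hpl}
\iota'\coloneqq(1+H\delta)^{-1}\iota,\qquad \tilde D\coloneqq\rho\,D_S\,\iota'
\qquad\text{satisfy}\qquad D_S\,\iota'=\iota'\tilde D .
\end{equation}

Set $\Pi F\coloneqq\rho\langle F\rangle$ and let $\tilde S$ be $\rho(S_2+W)$ without its constant term. By \eqref{ward} we have $\Pi D_S=D_{\tilde S}\Pi$, where $D_{\tilde S}$ is built from $\Delta_P$. Next, $\Pi\iota=1$, because fields in the image of $P$ are not contracted by $\Delta_h$. Finally $\Pi H=0$. Indeed every term in the image of $H$ contains a component of $h\Phi$ or $h\Psi$, which cannot be contracted since $h^2=0$ and is killed by $\rho$ since $hP=0$. From $\iota'=\iota-H\delta\iota'$ we get $\Pi\iota'=1$, and so
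\begin{equation}
\tilde D=\Pi\iota'\tilde D=\Pi D_S\iota'=D_{\tilde S}.
\end{equation}
The transpose of $\tilde D$ is the transfer formula proposed in \cite{MRV}, with $\bfV$ in place of $\bfU$. We have found that it equals $\bfn_{\tilde S}+\Delta_P^T$, the nilpotent structure of the colour-ordered effective action.

\subsection{The 1PI co-derivation}

Let $\Gamma$ be the sum of those graphs in $W$ which stay connected when any one propagator is cut, single vertices included. We set $S^{\rm 1PI}\coloneqq S_2+\Gamma$ and $\bfn^{\rm 1PI}\coloneqq(S^{\rm 1PI},\cdot)^T$. A graph with a loop has $\chi\leq0$, so up to an irrelevant constant $\Gamma$ satisfies the same assumptions on its vertices as $I$.

Every connected graph is in a unique way a tree of 1PI graphs. Hence $W$ is the sum of all trees with vertices $\Gamma$. We now use \eqref{ward} with $F=1$ and with $\Gamma$ in place of $I$. This identity holds separately for each number of loops, if $\Delta$ and $\Delta_P$ are counted as closing one. Its tree part is
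\begin{equation}
qW+\tfrac12(W,W)_P=\tau\big(q\Gamma+\tfrac12(\Gamma,\Gamma)\big),
\end{equation}
where $\tau(F)$ is the sum of trees with one vertex $F$ and all other vertices $\Gamma$. Using $\M_P=0$ we arrive at
\begin{equation}\label{mst}
\tau\Big(\tfrac12\big(S^{\rm 1PI},S^{\rm 1PI}\big)\Big)=-\Delta_PW .
\end{equation}
This is a colour-ordered form of the modified Slavnov-Taylor identity of \cite{Ell}.

The map $\tau$ is injective, because $\tau-1$ raises the filtration. Moreover $(S^{\rm 1PI},\cdot)^2=(C,\cdot)$ with $C=\frac12(S^{\rm 1PI},S^{\rm 1PI})$. This vanishes only if $C=0$, since $(C,K)=EC$ and $E$ is invertible in degree one. Therefore
\begin{equation}
\big(\bfn^{\rm 1PI}\big)^2=0\quad\Longleftrightarrow\quad\Delta_PW=0 .
\end{equation}
The nilpotency anticipated in \cite{MRV} thus holds exactly when the states in the image of $P$ give no net contribution to a loop, and in particular when $[Q,h]=1$. This is the algebraic counterpart of discarding non-separating degenerations in the geometric construction of \cite{Sen,MSV}. Otherwise the anomaly is given by \eqref{mst}.

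\section{Conclusions}\label{sec:6}

Once the Poisson bivector is allowed to split and merge boundaries, nilpotency can serve as the definition of the algebraic structure of open-closed SFT. The single equation $(\bfn+\bfV)^2=0$ produces the action, the cyclicity and duality of its products, and the master equation on any number of D-branes. Admissible second order corrections give nothing new.

Two questions are left open. The first concerns the terms which create exactly two strings. They commute with $E$, so our method does not constrain them, and it would be interesting to know whether multiples of $\bfV^{(1)}$ are the only such first order deformations of the oriented theory. The second is the superstring. Our proofs use only a symplectic form of degree $-1$ and the Chan-Paton structure, but we have not examined the picture-changing insertions of the Ramond sector.

\appendix

\section{Independence of multi-trace monomials}\label{app}

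Here we prove \eqref{sep}. We can fix the length and the power of $\kappa$. We can also ignore the closed components, which remain independent variables under $\ev_N$. Then $F=\sum_Mf_M(\nu)M$, where the $f_M$ are polynomials and $M$ runs over finitely many non-zero, pairwise non-proportional products of non-empty traces.

Pick one of them, $M_0$, and call its letters $z_1,\dots,z_p$, with repetitions allowed. Let $\sigma$ be the permutation which sends each position to the next one in the same trace. For $N\geq p$ substitute
\begin{equation}
z\ \mapsto\sum_{r:\,z_r=z}t_r\,e_{r,\sigma(r)},
\end{equation}
where $e_{r,s}$ are matrix units and the $t_r$ are independent variables with the parities of the $z_r$. For unoriented strings use $e_{r,\sigma(r)}+\epsilon_ze_{\sigma(r),r}$ instead.

Consider the graph with one edge from $r$ to $\sigma(r)$, labelled by $z_r$, for each $r$. The coefficient of $t_1\cdots t_p$ in $\ev_NM$ counts, with signs, the ways of spelling the traces of $M$ by closed walks which together use every edge exactly once. In the unoriented case the edges can be traversed in both directions. The graph is a disjoint union of cycles, so each walk goes once around one cycle. The coefficient therefore vanishes unless $M=M_0$.

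For $M=M_0$ the terms correspond to the rotations, permutations and, for unoriented strings, reflections of the traces which preserve their spelling. Each term carries the sign with which that symmetry acts on $M_0$. All these signs are positive because $M_0\neq0$, so the coefficient is not zero. Thus $\ev_NF=0$ implies $f_{M_0}(N)=0$ for every $N\geq p$, and the polynomial $f_{M_0}$ vanishes.

\end{document}
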